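\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CA}{\mathcal A}
\newcommand{\CC}{\mathcal C}
\newcommand{\CM}{\mathcal M}
\newcommand{\CP}{\mathcal P}
\newcommand{\Bd}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Sd}{Sd}

\title[The classification of 2-chains: a short proof]{A short proof of the classification of 2-chains with 1-shell boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of B. Kim, S. Kim and J. Lee which classifies the minimal 2-chains with a 1-shell boundary in a non-trivial amenable family of functors. It needs no case analysis, and it brings a renameable chain of length $N$ to standard form with at most $2N$ crossings and three renamings.

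We also give brief proofs of their two results on rosy theories: the vanishing of $H_1$ for Lascar types, and the formula showing that shortest 2-chains bounding 1-shells can be arbitrarily long.
\end{abstract}

\maketitle

\section{Introduction}

J. Goodrick, B. Kim and A. Kolesnikov \cite{GKK1},\cite{GKK2} introduced homology groups that measure the failure of amalgamation in an amenable family of functors, such as the family attached to a strong type in a rosy theory. The first homology group is generated by 1-shells, so one wants to understand the 2-chains that have a given 1-shell as boundary. B. Kim, S. Kim and J. Lee classified the minimal such chains up to two operations, crossing and renaming \cite[Theorem 3.14]{KKL}. Chains of {\em NR-type} admit neither operation, and chains of {\em RN-type} can be brought to a standard form. The classification was refined in \cite{KL} and applied to Lascar groups in \cite{L}. We reprove it in full as Theorem \ref{main}.

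The only earlier proof known to us is the original one. Its hard step is to produce, from a chain of RN-type, one simplex that carries two edges of the shell. This is a problem about words. The simplices around the vertex $2$ spell a word running from $0$ to $1$, a letter can be deleted when its two neighbours differ, and the goal is the word $\la 0,1\ra$. In \cite{KKL} the entire chain is first rebuilt around the vertex $2$, so that the word contains a letter $3$. That letter may occur many times, and the word is then reduced by a lemma on sections of walks and an analysis of its occurrences in three cases, with subcases.

We shorten the word first. We delete letters in any order until only $0$ and $1$ remain, and then bring in a single simplex from outside. This inserts a letter $x$ which occurs {\em exactly once}, so nothing prevents us from deleting its neighbours:
\[
\la 0,1,0,1\ra\to\la 0,1,x,0,1\ra\to\la 0,x,0,1\ra\to\la 0,x,1\ra\to\la 0,1\ra .
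\]
This replaces the rebuilding around $2$, the lemma on sections and all the cases. The remaining ingredients are due to \cite{KKL} and are proved again here. They are the chain-walks, the two elementary moves (single steps of Lemma 3.12 and of Claim 1 in Theorem 3.14 there), the final centering at $0$, and the idea for the NR-type.

The classification is proved in Section \ref{sec:class}, which is independent of the other two sections. Those treat the two further results of \cite{KKL}. In Section \ref{sec:h1} we obtain the vanishing of $H_1$ from three terms of an indiscernible sequence. In Section \ref{sec:ex} we compute the lengths of shortest 2-chains in the circle examples. That computation motivated the classification, but it turns out not to need it.

\medskip

We now fix terminology, following \cite{GKK2} and \cite{KKL}. For finite $u\subseteq\omega$, regard $\CP(u)$ as a category under inclusion. An {\em $n$-simplex} in a category $\CC$ is a functor $f\colon\CP(u)\to\CC$ with $|u|=n+1$. The set $u=\supp(f)$ is its {\em support}, and we call the elements of $u$ {\em labels}. Among the defining properties of a non-trivial amenable family $\CA$ of functors into $\CC$, we need only these:
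\begin{itemize}
\item if a simplex $f$ is in $\CA$, so is $f\restriction\CP(w)$ for $w\subseteq\supp(f)$;
\item if a simplex $f$ is in $\CA$, so is its relabelling $f\circ\sigma^{-1}$ by any permutation $\sigma$ of $\omega$;
\item ({\em strong $2$-amalgamation}) two simplices in $\CA$, with supports $u$ and $w$, which agree on $\CP(u\cap w)$ have a common extension to a simplex in $\CA$ with support $u\cup w$.
\end{itemize}
{\bf We fix such a family $\CA$ and an object $B$ of $\CC$. All simplices $f$ below lie in $\CA$ and satisfy $f(\emptyset)=B$.}

\begin{definition}
The group $C_n$ of {\em $n$-chains} is free abelian on the $n$-simplices. For $\supp(f)=\{u_0<\cdots<u_n\}$, let $\Bd^if$ be the restriction of $f$ that omits $u_i$, and let $\Bd f=\sum_i(-1)^i\Bd^if$. Extended linearly, $\Bd$ satisfies $\Bd\Bd=0$, and $H_1$ is the group of $1$-cycles modulo $\Bd C_2$. Up to sign, a {\em $1$-shell} with support $\{0,1,2\}$ is a chain
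\[ s=f_{12}-f_{02}+f_{01}, \]
where $f_{ij}$ is a $1$-simplex with support $\{i,j\}$ and any two of the $f_{ij}$ agree on their common domain.
\end{definition}

\begin{notation}
A chain $\alpha$ is, uniquely up to order, a sum of signed simplices $\pm f$, with repetitions allowed and no two opposite. These are the {\em terms} of $\alpha$. Their number is the {\em length} $|\alpha|$, and the union of their supports is $\supp(\alpha)$. A {\em subchain} is the sum of some of the terms, counted with multiplicity.

A permutation $\sigma$ of $\omega$ acts on chains by $\sigma^*(f)=\pm f\circ\sigma^{-1}$, where the sign is the parity of the number of inversions of $\sigma$ on $\supp(f)$. This is the usual sign rule for oriented simplices, and it makes $\sigma^*$ commute with $\Bd$.
\end{notation}

The following family is used only in Sections \ref{sec:h1} and \ref{sec:ex}.

\begin{definition}
Let $\CM=\CM^{\mathrm{eq}}$ be a monster model of a rosy theory \cite{EO}, let $B=\acl(B)$ be small, and let $p\in S(B)$. {\em Independent} means thorn-independent over $B$, unless another base is named. Let $\CC$ consist of the small sets containing $B$ and the elementary maps over $B$. The simplices of the family $\CA(p)$ are those $f$ for which each $f(\{i\})$ has the form $\acl(Ba)$ with $a\models p$, and for each non-empty $w\subseteq\supp(f)$, the images in $f(w)$ of the sets $f(\{i\})$, $i\in w$, are independent and their union has algebraic closure $f(w)$. The first homology group of this family is written $H_1(p)$.
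\end{definition}

\begin{fact}[\cite{GKK1},\cite{GKK2}]\label{shells}
The family $\CA(p)$ is non-trivial and amenable, and every element of $H_1(p)$ is the class of a $1$-shell with support $\{0,1,2\}$.
\end{fact}

\section{$H_1(p)$ for Lascar types}\label{sec:h1}

Let $\bar p$ be the type over $B$ of an enumeration of $\acl(Ba)$, where $a\models p$. Give the set $f(\{i\})$ of every $0$-simplex $f$ an enumeration realizing $\bar p$. For any simplex $f$, the images in $f(\supp(f))$ of the enumerations of its vertices, in the order of their labels, form an independent sequence. We call its type over $B$ the {\em type of $f$}. By functoriality, the faces of $f$ have the types of the corresponding subsequences.

\begin{lemma}\label{fill}
\begin{enumerate}
\item Two $0$-simplices with different labels are joined by a $1$-simplex of type $\tp(ab/B)$, for any independent $a,b\models\bar p$.
\item Let $s=f_{12}-f_{02}+f_{01}$ be a $1$-shell. If there are independent $a_0,a_1,a_2$ such that each $f_{ij}$ has type $\tp(a_ia_j/B)$, then $s$ is the boundary of a $2$-simplex.
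\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take $\acl(ab)$ as the top object and send the two enumerations to $a$ and $b$. For (2), take $\acl(a_0a_1a_2)$. The elementary map sending the two distinguished tuples in $f_{ij}(\{i,j\})$ to $a_ia_j$ extends to their algebraic closure, which is $f_{ij}(\{i,j\})$. Both resulting maps on the vertex $i$ send its enumeration to $a_i$, so we have defined a functor.
\end{proof}

The next theorem is \cite[Theorem 2.4]{KKL}, with $\bar p$ in place of $p$ as corrected in \cite[Section 1]{DKL}. The function $\delta$ in the proof is a version of the endpoint bracket of \cite{L} and \cite{DKL}, where its vanishing on Lascar equivalent pairs is taken from \cite{KKL}.

\begin{theorem}\label{h1}
If $\bar p$ is a Lascar type over $B$, then $H_1(p)=0$.
\end{theorem}

\begin{proof}
By Fact \ref{shells}, it suffices to show that a given $1$-shell $s=f_{12}-f_{02}+f_{01}$ is a boundary. All tuples below realize $\bar p$. For $i<j\le 2$ and each type of an independent pair, choose a $1$-simplex of that type joining the vertices $i$ and $j$ of $s$, choosing $f_{ij}$ for its own type. Let $[ab]_{ij}\in C_1/\Bd C_2$ be the class of the simplex chosen for $\tp(ab/B)$. By Lemma \ref{fill},
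\[ [ab]_{01}+[bc]_{12}=[ac]_{02}\qquad\text{for independent }a,b,c. \]
Given $a,a'$, take $b$ independent from $aa'$ and $c$ independent from $aa'b$. Subtracting two instances of this identity, we may put
\[ \delta(a,a'):=[ab]_{01}-[a'b]_{01}=[ac]_{02}-[a'c]_{02}. \]
The first expression does not involve $c$, and one $c$ serves for any two choices of $b$. So $\delta$ is well defined. It depends only on $\tp(aa'/B)$, and taking $b$ independent from $aa'a''$ gives
\[ \delta(a,a')+\delta(a',a'')=\delta(a,a''). \]
If $a,a',a''$ begin a $B$-indiscernible sequence, these three values are equal, and hence they are $0$. Lascar equivalence over $B$ is the transitive closure of the relation of beginning a $B$-indiscernible sequence, so $\delta$ is identically $0$.

By extension and transitivity there are independent $a,a',b,c$ such that $ab$, $bc$, $a'c$ realize the types of $f_{01}$, $f_{12}$, $f_{02}$. The class of $s$ is then $[ab]_{01}+[bc]_{12}-[a'c]_{02}=\delta(a,a')=0$.
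\end{proof}

\section{The classification of minimal 2-chains}\label{sec:class}

We return to a general family $\CA$. {\bf Throughout this section, $s=f_{12}-f_{02}+f_{01}$ is a $1$-shell and $\alpha$ is a $2$-chain with $\Bd\alpha=s$.}

\begin{notation}
The {\em sides} of a signed $2$-simplex $t$ are the three terms of $\Bd t$, signs included. We write $t[i,j]$ for the side with support $\{i,j\}$, in either order of $i$ and $j$. Likewise $s[0,1]=f_{01}$, $s[0,2]=-f_{02}$ and $s[1,2]=f_{12}$.
\end{notation}

\begin{definition}
(1) Let $t+u$ be a subchain of $\alpha$, where the terms $t,u$ have supports $\{i,j,k\}$, $\{i,j,l\}$ with $k\ne l$, and $t[i,j]+u[i,j]=0$. Strong $2$-amalgamation gives a $3$-simplex $\mu$ extending both underlying simplices. Since their sides on $\{i,j\}$ cancel, for one choice of sign we have
\[ \pm\Bd\mu=t+u-t'-u', \]
where $t',u'$ are signed simplices with supports $\{i,k,l\}$, $\{j,k,l\}$. The {\em crossing} (or {\em CR-}){\em operation} replaces $t+u$ by $t'+u'$. As $\Bd\Bd\mu=0$, the sides of $t'$ and $u'$ on $\{k,l\}$ cancel, and their other four sides are the other four sides of $t$ and $u$. Thus a crossing flips the diagonal of a quadrilateral.

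(2) A label $j$ {\em vanishes} in a subchain $\gamma$ of $\alpha$ if $j\in\supp(\gamma)\setminus\supp(\Bd\gamma)$. In that case the {\em renaming-of-support} (or {\em RS-}){\em operation} replaces $\gamma$ by $\sigma^*(\gamma)$, where $\sigma$ transposes $j$ with a label outside $\supp(\alpha)$. Note that $\Bd\sigma^*(\gamma)=\sigma^*(\Bd\gamma)=\Bd\gamma$.
\end{definition}

Both operations preserve the boundary. They preserve the length too, unless a new term cancels an old one.

\begin{definition}
The chain $\alpha$ is {\em proper} if no finite sequence of operations changes its length. The operations generate an {\em equivalence} relation $\sim$ on proper chains. A proper chain is {\em minimal} if no chain equivalent to it has a non-zero subchain with boundary $0$. We say $\alpha$ is of {\em RN-type} if a label vanishes in one of its subchains, and of {\em NR-type} otherwise.
\end{definition}

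\begin{remark}\label{four}
Suppose an operation takes a proper chain $\alpha$ to $\alpha'$. Then $\alpha'$ is proper, and it is minimal if $\alpha$ is. No new term cancels, so {\em $\alpha'$ has at least four labels}: the four involved in the crossing, or $0,1,2$ and the new name.

A chain with boundary $s$ and a fourth label is of RN-type, since that label vanishes in the whole chain. So $\alpha'$ is of RN-type. So is $\alpha$, since a crossing needs four labels and a renaming needs a vanishing one. Hence a chain of NR-type is equivalent only to itself.
\end{remark}

\begin{definition}
Let $\{v,y,z\}=\{0,1,2\}$. A {\em chain-walk in $\alpha$ around $v$, from $s[v,y]$ to $s[v,z]$}, is a subchain $\beta=t_0+\cdots+t_m$, with its terms in a specified order, such that for some labels $y=k_0,k_1,\ldots,k_{m+1}=z$,
\begin{enumerate}
\item $\supp(t_i)=\{v,k_i,k_{i+1}\}$ for $i\le m$;
\item $t_i[v,k_{i+1}]+t_{i+1}[v,k_{i+1}]=0$ for $i<m$;
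\item $t_0[v,k_0]=s[v,y]$ and $t_m[v,k_{m+1}]=s[v,z]$.
\end{enumerate}
Its {\em walk sequence} is $\la k_0,\ldots,k_{m+1}\ra$.
\end{definition}

Adjacent entries of a walk sequence are distinct, and a chain-walk read backwards is again a chain-walk. Writing $r_i:=t_i[k_i,k_{i+1}]$, we have
\begin{equation}\label{rim}
\Bd(\alpha-\beta)=s[y,z]-(r_0+\cdots+r_m).\tag{$*$}
\end{equation}
In particular $v\notin\supp(\Bd(\alpha-\beta))$.

\begin{lemma}\label{exist}
Some term of $\alpha$ has the side $s[v,y]$, and every such term begins a chain-walk from $s[v,y]$ to $s[v,z]$.
\end{lemma}

\begin{proof}
The first assertion holds since $\Bd\alpha=s$. Suppose $t_0,\ldots,t_i$ have been chosen, and let $e=t_i[v,k_{i+1}]$. If $e=s[v,z]$, stop. Otherwise $-e$ is a term of $s[v,z]-e$, which is the part of $\Bd(\alpha-t_0-\cdots-t_i)$ involving $v$. So an unused term of $\alpha$ has the side $-e$, and we take it as $t_{i+1}$. The process stops because $|\alpha|$ is finite.
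\end{proof}

\begin{lemma}\label{moves}
Let $\alpha$ be minimal and let $\beta=t_0+\cdots+t_m$ be a chain-walk in $\alpha$ from $s[v,y]$ to $s[v,z]$. By applying operations to $\alpha$ we can obtain a chain containing such a chain-walk whose walk sequence is changed as follows.
\begin{enumerate}
\item {\em (Deletion)} Any given entry $k_i$ with $1\le i\le m$ and $k_{i-1}\ne k_{i+1}$ can be deleted.
\item {\em (Insertion)} If $\beta\ne\alpha$, some label can be inserted between some two adjacent entries. If moreover $r_0=s[y,z]$, we can keep $t_0$ as the first term.
\end{enumerate}
\end{lemma}

\begin{proof}
By Remark \ref{four}, all the terms created below survive in the new chain.

(1) Cross $t_{i-1}+t_i$. One of the new terms has support $\{v,k_{i-1},k_{i+1}\}$ and has the sides $t_{i-1}[v,k_{i-1}]$ and $t_i[v,k_{i+1}]$. Put it in place of $t_{i-1}+t_i$ in the walk.

(2) Let $\gamma=\alpha-\beta$. If $v$ occurs in $\gamma$, it vanishes there by \eqref{rim}, and we rename it. This changes neither $\beta$ nor $\Bd\gamma$, so assume $v\notin\supp(\gamma)$. Now $\Bd\gamma\ne0$ by minimality, and $\Bd\gamma\ne s[y,z]$ because $\Bd\gamma$ is a cycle. Hence by \eqref{rim} some $-r_i$ is a term of $\Bd\gamma$. If $r_0=s[y,z]$, then $\Bd\gamma=-(r_1+\cdots+r_m)$ and we can take $i\ge1$.

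Let $u$ be a term of $\gamma$ with the side $-r_i$. Its support is $\{k_i,k_{i+1},x\}$ with $x\ne v$, so we can cross $t_i+u$. The new terms have supports $\{v,k_i,x\}$ and $\{v,x,k_{i+1}\}$. They have the sides $t_i[v,k_i]$ and $t_i[v,k_{i+1}]$ respectively, and their sides on $\{v,x\}$ cancel. Put them in place of $t_i$ in the walk.
\end{proof}

We can now prove the classification. In its statement the $a_i$ are $2$-simplices and $\epsilon_i=\pm1$.

\begin{theorem}\label{main}
Suppose that the $2$-chain $\alpha$ is minimal and $\Bd\alpha=f_{12}-f_{02}+f_{01}$.
\begin{enumerate}
\item If $\alpha$ is of NR-type, then $|\alpha|=1$ or $|\alpha|\ge5$. In the second case every chain-walk in $\alpha$ from $f_{01}$ to $-f_{02}$ equals $\alpha$ as a chain, and has the form $\sum_{i=0}^{2n}(-1)^ia_i$ with $\Bd^0a_{2j}=f_{12}$ for some $1\le j\le n-1$.
\item The chain $\alpha$ is of RN-type if and only if it is equivalent to a chain
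\[ \alpha'=a_0+\sum_{i=1}^{2n-1}\epsilon_ia_i+a_{2n}\qquad(n\ge1) \]
in {\em standard form}. This means that $\alpha'$ is itself a chain-walk from $f_{01}$ to $-f_{02}$, and that $a_{2n}$ has support $\{0,1,2\}$ and has the sides $f_{12}$ and $-f_{02}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Note first that a term with the side $f_{01}$ has positive sign, since $0,1$ are its two smallest labels. So does a term with support $\{0,1,2\}$ and the side $f_{12}$. Also $|\alpha|$ is odd, since the $3|\alpha|$ sides of its terms cancel in pairs except for three.

\medskip

(1) Every term of $\alpha$ has support $\{0,1,2\}$ by Remark \ref{four}. If a chain-walk $\beta$ around $v$ were not all of $\alpha$, then $v$ would vanish in $\alpha-\beta$ by \eqref{rim}. Therefore
\begin{equation}\label{rigid}
\text{every chain-walk in $\alpha$, around any of $0,1,2$, is all of $\alpha$.}\tag{$**$}
\end{equation}
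Take a chain-walk from $f_{01}$ to $-f_{02}$. Consecutive terms have the same support and a cancelling side, so their signs are opposite. Thus the walk is $\sum_{i=0}^{2n}(-1)^ia_i$, and $f_{12}$ is a side of a positive term $a_{2j}$. If $j=0$ or $j=n$, then $a_{2j}$ alone is a chain-walk around $1$ or $2$, and $|\alpha|=1$ by \eqref{rigid}. Otherwise $1\le j\le n-1$, and $|\alpha|=2n+1\ge5$.

\medskip

(2) ($\Leftarrow$) If $\alpha$ were of NR-type, then $\alpha'=\alpha$ by Remark \ref{four}. But $a_{2n}$ alone is a chain-walk around $2$ and $n\ge1$, contrary to \eqref{rigid}.

\medskip

($\Rightarrow$) As $\alpha$ is of RN-type, we can begin by applying an RS-operation. By Remark \ref{four}, every chain we meet from then on is minimal and has at least four labels.

\medskip

{\em Claim.} Further operations give a chain with a term $c$ that has both $-f_{02}$ and $f_{12}$ as sides.

\medskip

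{\em Proof of Claim.} By Lemma \ref{exist}, take a chain-walk around $2$ from $-f_{02}$ to $f_{12}$. Delete entries of its walk sequence for as long as Lemma \ref{moves}(1) allows. At the end $k_{i-1}=k_{i+1}$ for all $1\le i\le m$, so the sequence alternates between two labels. These are its first and last entries, $0$ and $1$. The walk now has support $\{0,1,2\}$, so it is not the whole chain.

Hence Lemma \ref{moves}(2) inserts a label $x$. It is adjacent to both a $0$ and a $1$, so $x\notin\{0,1\}$ and $x$ occurs exactly once. Any neighbour of $x$ which is not an end of the sequence therefore lies between $x$ and a label other than $x$, and can be deleted. Repeating this we reach $\la0,x,1\ra$, and then we delete $x$. The resulting walk has a single term $c$, as claimed.

\medskip

By Lemma \ref{exist}, $c$ begins a chain-walk around $0$ from $-f_{02}$ to $f_{01}$. For this walk $r_0=f_{12}$. So by Lemma \ref{moves}(2) we can lengthen it, keeping $c$ first, until it is the whole chain. This point is reached because the length of the chain never changes. Let $\alpha'$ be the final walk read backwards. Its length is odd, and is greater than $1$ as it has four labels. It ends with $c$, and its first and last terms are positive. Thus $\alpha'$ is in standard form.
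\end{proof}

\begin{remark}
(1) We never inverted an operation, and we used minimality only for chains obtained from $\alpha$. So the theorem also holds if ``equivalent to $\alpha$'' is read throughout as ``obtainable from $\alpha$ by operations''.

(2) The Claim uses one insertion and at most $|\alpha|$ deletions. The last step uses at most $|\alpha|-1$ insertions, and only the first of them can need a renaming. So the standard form is reached with at most $2|\alpha|$ crossings and three renamings.
\end{remark}

\section{Examples}\label{sec:ex}

For $n>1$, let $M_n$ be the circle $\mathbb R/n\mathbb Z$ with its circular order and the rotation $g(a)=a+1$, as in \cite{CLPZ}. We work in a monster model of its theory. For points $a,b$ in different $g$-orbits, let $\Sd(a,b)$ be the $k\in\mathbb Z/n\mathbb Z$ such that $b$ lies on the open arc from $g^k(a)$ to $g^{k+1}(a)$. We quote the following background, which serves only to describe the simplices of this example.

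\begin{fact}[\cite{CLPZ}, {\cite[Fact 4.1, Theorem 4.3]{KKL}}]
The theory of $M_n$ has a unique $1$-type $p_n$, weakly eliminates imaginaries, and is rosy of thorn $U$-rank $1$. In the home sort, the algebraic closure of a set is the union of the $g$-orbits of its points. For $a,b$ in different orbits, $\Sd(a,b)$ determines $\tp(ab)$.
\end{fact}

Thus points are independent exactly when their orbits are distinct. Also $\acl(A)=\dcl(A)$, imaginaries included, for every set $A$ of points. So we take $B=\acl(\emptyset)$ and identify $\bar p_n$ with $p_n$. For a $1$-simplex $f$ of type $\tp(ab)$, put
\[ \rho(f):=\Sd(a,b)+\tfrac12\in\mathbb R/n\mathbb Z, \]
and extend $\rho$ linearly to $1$-chains. Write $\|\cdot\|$ for the distance to $0$ in $\mathbb R/n\mathbb Z$.

\begin{lemma}\label{half}
Every $2$-simplex $t$ satisfies $\rho(\Bd t)=\pm\frac12$. Conversely, a $1$-shell $s=f_{12}-f_{02}+f_{01}$ with $\rho(s)=\pm\frac12$ is the boundary of a $2$-simplex.
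\end{lemma}

\begin{proof}
For independent $a,b,c$, the difference $\Sd(a,c)-\Sd(a,b)-\Sd(b,c)$ is $0$ or $1$, and both values occur for any prescribed $\Sd(a,b)$ and $\Sd(b,c)$. Indeed these are first-order statements, and in $M_n$ the difference is $\lfloor \xi+\eta\rfloor-\lfloor \xi\rfloor-\lfloor \eta\rfloor$, where $b=a+\xi$ and $c=b+\eta$. This gives the first assertion, and with Lemma \ref{fill}(2) it gives the second.
\end{proof}

The lower bound in the next theorem is the familiar estimate by a bounded cocycle that underlies the Milnor--Wood inequality \cite{M},\cite{W}.

\begin{theorem}\label{length}
For a $1$-shell $s=f_{12}-f_{02}+f_{01}$ in $\CA(p_n)$, the least length of a $2$-chain with boundary $s$ is $2\|\rho(s)\|$.
\end{theorem}

\begin{proof}
If $\Bd\alpha=s$, then $\|\rho(s)\|\le|\alpha|/2$ by Lemma \ref{half} and the triangle inequality.

Conversely, we show by induction on $k\ge0$ that if $\rho(s)=\epsilon(k+\frac12)$ with $\epsilon=\pm1$, then $s$ bounds a chain of length at most $2k+1$. The case $k=0$ is Lemma \ref{half}. For $k>0$, use Lemma \ref{fill}(1) to choose $f'$ with the vertices of $f_{01}$ and $h$ with the vertices of $f_{02}$ so that
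\[ \rho(f')=\rho(f_{01})-\epsilon,\qquad \rho(f_{12}-h+f_{01})=\epsilon/2. \]
Then $\rho(f_{12}-h+f')=-\epsilon/2$. Both shells containing $h$ bound simplices, so their difference $f_{01}-f'$ bounds a chain of length at most $2$. Now apply the induction hypothesis to $s-(f_{01}-f')=f_{12}-f_{02}+f'$.
\end{proof}

\begin{remark}
In the notation of \cite[Theorem 4.8]{KKL}, the values of $\rho$ on $f_{01}$, $f_{02}$, $f_{12}$ are $k_1+\frac12$, $k_2+\frac12$, $-k_3-\frac12$. So $\rho(s)=-k_4-\frac12$, where $0\le k_4<n$ and $k_4\equiv k_2-k_1+k_3\pmod n$. Theorem \ref{length} then gives the formula $\min\{2k_4+1,\,2(n-k_4)-1\}$ of that theorem. For $k_4=\lfloor n/2\rfloor$ this is at least $n-1$, so these lengths are unbounded as $n$ grows.
\end{remark}

\end{document}
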